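# A short commutative counterexample to approximate amenability of tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghahramani and Loy showed that the projective tensor product of two boundedly approximately amenable Banach algebras need not be approximately amenable. Their proof rests on a construction of Ghahramani and Read. We give a short proof from the definitions, using the ℓ¹-algebra of the dyadic rationals under the operation max. This algebra is unital, commutative and boundedly approximately contractible, so the conclusion is also stronger. We add a direct proof of the other theorem announced in their abstract, that amenability of a nonzero tensor product passes to its factors.

## 1. Introduction

Let $A$ be a Banach algebra and $X$ a Banach $A$-bimodule. For $\xi\in X$ write $\operatorname{ad}_\xi(f)=f\cdot\xi-\xi\cdot f$. A continuous derivation $D:A\to X$ is *approximately inner* if there is a net $(\xi_i)$ in $X$ with $\operatorname{ad}_{\xi_i}(f)\to D(f)$ in norm for every $f\in A$.

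The algebra is *approximately contractible* if all continuous derivations into Banach bimodules are approximately inner. It is *approximately amenable* if this holds for dual bimodules. One adds *boundedly* if the net of operators $(\operatorname{ad}_{\xi_i})$ can be chosen bounded. In particular, bounded approximate contractibility implies bounded approximate amenability.

We write $\widehat\otimes$ for the projective tensor product. For any Banach algebra $A$, the product map $A\widehat\otimes A\to A$ is denoted by $\pi$.

### Previous results

Johnson [7] proved that the tensor product of amenable Banach algebras is amenable. Choi and Ghahramani [1, §4] asked whether the same holds for (bounded) approximate amenability. The main theorem of Ghahramani and Loy [4, Theorems 2.3 and 2.5] says that it does not:

> There is a unital, boundedly approximately amenable Banach algebra $A$ such that $A\widehat\otimes A$ is not approximately amenable.

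Their proof, the only one I know of, is a reduction to the work of Ghahramani and Read [6]. That paper constructs a $c_0$-sum $E$ of renormed algebras of compact operators on $\ell^1$. It proves that $E$ is boundedly approximately amenable and that $E\oplus E^{\mathrm{op}}$ is not approximately amenable. Ghahramani and Loy then pass to unitizations, direct sums and quotients. The reduction is short, and the difficulty lies in these two theorems of [6].

### What is new

**Theorem 1.** *Let $S$ be the set of dyadic rationals in $[0,1)$, with product $\max(s,t)$, and let $A=\ell^1(S)$ be its convolution algebra. Then:*

1. *$A$ is unital, commutative and boundedly approximately contractible;*
2. *$A\widehat\otimes A$ is not approximately amenable.*

Part 1 is a special case of a theorem of Choi, Ghahramani and Zhang on totally ordered sets [2, Theorem 6.1]. We include its short proof. Part 2 is, to my knowledge, new. It follows from one telescoping sum, dominated by $\sum(3/4)^n$. The general strategy of testing a would-be diagonal against two fixed infinite series goes back to Dales, Loy and Zhang [3].

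The proof of Theorem 1 uses no theorem about amenability, no operator algebras and no renorming. It gives the Ghahramani–Loy theorem at full strength, with the additional properties of commutativity and bounded approximate contractibility. The earlier obstruction cannot give the latter property, because a direct sum of two boundedly approximately contractible algebras is again boundedly approximately contractible [2, §3].

Ghahramani and Loy also proved the following [4, Theorem 3.11], removing an extra hypothesis from a result of Johnson [9, Proposition 3.5].

**Theorem 2.** *If $A$ and $B$ are nonzero Banach algebras and $A\widehat\otimes B$ is amenable, then $A$ and $B$ are amenable.*

Section 4 gives a short proof of this theorem, independent of the rest of the paper.

## 2. Proof of Theorem 1, part 1

The product in $A$ is determined by $\delta_s\delta_t=\delta_{\max(s,t)}$. Thus $A$ is commutative, with identity $e=\delta_0$.

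Put $J=[0,1)$. For $n\ge0$, the *intervals of level $n$* are the intervals $[j2^{-n},(j+1)2^{-n})$ with $0\le j<2^n$. For such an interval $I=[u,v)$ put
$$p_I=\delta_u-\delta_v,\qquad\text{where }\delta_1:=0.$$
Then $\|p_I\|\le2$, and
$$\delta_sp_I=p_I\quad(s\le u),\qquad \delta_sp_I=0\quad(s\ge v).\tag{1}$$
Hence $p_I^2=p_I$. The $p_I$ of a given level sum to $e$, so
$$m_n=\sum_{I\text{ of level }n}p_I\otimes p_I$$
satisfies $\pi(m_n)=e$.

By (1), an interval $I$ contributes to $\delta_s\cdot m_n-m_n\cdot\delta_s$ only if $u<s<v$. There is at most one such interval, and there is none if $2^ns\in\mathbb Z$. Therefore
$$\|f\cdot m_n-m_n\cdot f\|\le 8\sum_{s:\;2^ns\notin\mathbb Z}|f(s)|\qquad(f\in A).\tag{2}$$
The right side is at most $8\|f\|$ and tends to $0$.

The passage to derivations is standard. Let $D:A\to X$ be a continuous derivation. Define a bounded map $\Phi:A\widehat\otimes A\to X$ by $\Phi(f\otimes g)=f\cdot D(g)$. The Leibniz rule and $\pi(m_n)=e$ give
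$$\Phi(f\cdot m_n-m_n\cdot f)=\operatorname{ad}_{\Phi(m_n)}(f)-e\cdot D(f).$$
Put $z=D(e)\cdot e=D(e)-e\cdot D(e)$. Then $f\cdot z=0$ and $z\cdot f=D(e)\cdot f=D(f)-e\cdot D(f)$. With $\xi_n=\Phi(m_n)-z$ we obtain
$$\operatorname{ad}_{\xi_n}(f)-D(f)=\Phi(f\cdot m_n-m_n\cdot f).$$
By (2), the sequence $(\operatorname{ad}_{\xi_n})$ is bounded and converges pointwise to $D$. ∎

## 3. Proof of Theorem 1, part 2

### Tensors as functions

Identify the $k$-fold projective tensor power of $A$ isometrically with $\ell^1(S^k)$. Let $h_s$ be the indicator function of $[s,1)$. For $F\in\ell^1(S^k)$ define a Borel function on $J^k$ by
$$\widehat F(x_1,\dots,x_k)=\sum_{s\in S^k}F(s)\,h_{s_1}(x_1)\cdots h_{s_k}(x_k).$$
Clearly $|\widehat F|\le\|F\|$.

Put $C=A\widehat\otimes A=\ell^1(S^2)$. Since $h_sh_t=h_{\max(s,t)}$, for $c\in C$ and $M\in C\widehat\otimes C=\ell^1(S^4)$ we have
$$
\begin{aligned}
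(c\cdot M-M\cdot c)^\wedge(x,y,x',y')&=\big(\widehat c(x,y)-\widehat c(x',y')\big)\,\widehat M(x,y,x',y'),\\
\widehat{\pi(M)}(x,y)&=\widehat M(x,y,x,y).
\end{aligned}\tag{3}
$$
Below, $\|\cdot\|_{L^1}$ refers to Lebesgue measure on $J^2$.

**Lemma 3.** *Let $\alpha_0,\alpha_1,\beta_0,\beta_1:J\to J$ be Borel maps that send each interval of level $n$ into itself. For $F\in\ell^1(S^4)$, the mixed difference*
$$G(x,y)=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\widehat F(x,y,\alpha_ix,\beta_jy)$$
*satisfies $\|G\|_{L^1}\le4^{-n}\|F\|$.*

*Proof.* By the triangle inequality it suffices to treat a point mass $F=\delta_{(p,q,s,t)}$. Then
$$G(x,y)=h_p(x)h_q(y)\,\big[h_s(\alpha_0x)-h_s(\alpha_1x)\big]\,\big[h_t(\beta_0y)-h_t(\beta_1y)\big].$$
The function $h_s$ is constant on each interval of level $n$ that does not contain $s$, and likewise for $h_t$. So $G$ vanishes outside one square of area $4^{-n}$. Also $|G|\le1$. ∎

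### The test element

For $n\ge0$, let $r_n$ be the sum of the $p_I$ over the right halves $I$ of the intervals of level $n$. Then $\|r_n\|\le2^{n+1}$, so
$$a=\sum_{n\ge0}3^{-n}r_n$$
converges in $A$. Since $\widehat{p_I}$ is the indicator function of $I$, the value $\widehat{r_n}(x)$ is the $(n+1)$st binary digit of $x$. Here dyadic rationals are given their terminating expansions.

Let $\sigma_n:J\to J$ flip this digit and leave all the others unchanged. Then $\sigma_n$ preserves every interval of level at most $n$, and
$$|\widehat a(x)-\widehat a(\sigma_nx)|=3^{-n}\qquad(x\in J).\tag{4}$$
Put $c_1=a\otimes e$ and $c_2=e\otimes a$ in $C$.

**Proposition 4.** *For $M\in C\widehat\otimes C$, put $P=c_1\cdot M-M\cdot c_1$ and $Q=c_2\cdot M-M\cdot c_2$. Then*
$$\big\|\widehat{\pi(M)}\big\|_{L^1}\le5\|P\|+12\|Q\|.$$

*Proof.* By (3), at the point $(x,y,x',y')$ we have
$$\widehat P=\big(\widehat a(x)-\widehat a(x')\big)\widehat M,\qquad \widehat Q=\big(\widehat a(y)-\widehat a(y')\big)\widehat M.\tag{5}$$
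Define
$$w_{n,k}(x,y)=\widehat M(x,y,\sigma_nx,\sigma_ky).$$
We telescope along the sequence $w_{0,0},\,w_{0,1},\,w_{1,1},\,w_{1,2},\dots$.

*The first term.* By (4) and (5),
$$|w_{0,0}(x,y)|=|\widehat P(x,y,\sigma_0x,\sigma_0y)|\le\|P\|.$$

*The steps.* Apply Lemma 3 to $P$ with $(\alpha_0,\alpha_1)=(\sigma_n,\mathrm{id})$ and $(\beta_0,\beta_1)=(\sigma_n,\sigma_{n+1})$. By (5), the two terms with $x'=x$ vanish, leaving
$$G=\big(\widehat a(x)-\widehat a(\sigma_nx)\big)\,(w_{n,n}-w_{n,n+1}).$$
Hence, by (4),
$$\|w_{n,n}-w_{n,n+1}\|_{L^1}\le3^n4^{-n}\|P\|.$$
Next apply Lemma 3 to $Q$ with $(\alpha_0,\alpha_1)=(\sigma_n,\sigma_{n+1})$ and $(\beta_0,\beta_1)=(\sigma_{n+1},\mathrm{id})$. The two terms with $y'=y$ vanish, leaving
$$G=\big(\widehat a(y)-\widehat a(\sigma_{n+1}y)\big)\,(w_{n,n+1}-w_{n+1,n+1}).$$
Hence
$$\|w_{n,n+1}-w_{n+1,n+1}\|_{L^1}\le3^{n+1}4^{-n}\|Q\|.$$

*The limit.* For each $s\in S$ we have $h_s\circ\sigma_n=h_s$ as soon as $2^ns\in\mathbb Z$. Since $M$ is summable, $w_{n,n}(x,y)$ converges uniformly to $\widehat M(x,y,x,y)=\widehat{\pi(M)}(x,y)$.

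Adding these estimates gives
$$\big\|\widehat{\pi(M)}\big\|_{L^1}\le\|P\|+\big(\|P\|+3\|Q\|\big)\sum_{n\ge0}(3/4)^n=5\|P\|+12\|Q\|.\qquad∎$$

### Conclusion

It remains to apply the usual Hahn–Banach argument. Let $1$ be the identity of $C$, and let $K=\ker\pi$, a closed sub-bimodule of $C\widehat\otimes C$. Consider the derivation
$$D:C\to K\subseteq K^{**},\qquad D(c)=c\otimes1-1\otimes c.$$
Put $d=(D(c_1),D(c_2))$, and define
$$L:K\to K\oplus K,\qquad L\xi=\big(\operatorname{ad}_\xi(c_1),\operatorname{ad}_\xi(c_2)\big).$$

Suppose that $C$ is approximately amenable. The map $L^{**}$ is given by the same formula on $K^{**}$, so $d$ lies in the norm closure of the range of $L^{**}$. Every continuous functional on $K\oplus K$ that annihilates the range of $L$ also annihilates the range of $L^{**}$, and hence annihilates $d$. By the Hahn–Banach theorem, $d$ lies in the norm closure of the range of $L$.

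On the other hand, for any $\xi\in K$, the tensor $M=1\otimes1-\xi$ has $\pi(M)=1$ and $(P,Q)=d-L\xi$. Proposition 4 gives $5\|P\|+12\|Q\|\ge1$. So $d$ is at positive distance from the range of $L$, a contradiction. This proves Theorem 1. ∎

**Remark.** A Banach algebra is *pseudo-amenable* if it has an approximate diagonal, not necessarily bounded (the definition is recalled below). By (2), $A$ is pseudo-amenable. By Proposition 4, $A\widehat\otimes A$ is not. Thus tensor products do not preserve pseudo-amenability either. Moreover, $S\times S$ is a countable semilattice whose convolution algebra is neither approximately amenable nor pseudo-amenable.

## 4. Proof of Theorem 2

In this section $A$ and $B$ are arbitrary nonzero Banach algebras, and $C=A\widehat\otimes B$.

An *approximate diagonal* for a Banach algebra $E$ is a net $(m_i)$ in $E\widehat\otimes E$ such that
$$c\cdot m_i-m_i\cdot c\to0\quad\text{and}\quad\pi(m_i)c\to c\qquad(c\in E).$$
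It follows that $c\,\pi(m_i)\to c$ as well. We use only Johnson's characterization [8]: *a Banach algebra is amenable if and only if it has a bounded approximate diagonal.*

The first step below applies the slicing idea of [4, Theorem 3.3] to a diagonal. The proof in [4] continues with Cohen factorization, a decomposition of dual modules, a comparison of weak\* topologies and Gourdeau's characterization of amenability. See also [5, §2] for a formulation through semi-inner derivations. Here the identity (8) replaces those steps.

**Slicing.** Let $(m_i)$ be a bounded approximate diagonal for $C$. Choose $b\in B$ and $\varphi\in B^*$ with $\varphi(b)=1$. Define bounded maps $T,U,V:C\widehat\otimes C\to A\widehat\otimes A$ by sending $(x\otimes y)\otimes(x'\otimes y')$ to
$$\varphi(yy')\,x\otimes x',\qquad\varphi(byy')\,x\otimes x',\qquad\varphi(yy'b)\,x\otimes x',$$
respectively. For $a\in A$, a check on elementary tensors gives
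$$T\big((a\otimes b)\cdot m\big)=a\cdot U(m),\qquad T\big(m\cdot(a\otimes b)\big)=V(m)\cdot a,\qquad\pi T=(\mathrm{id}\otimes\varphi)\pi.$$
Hence the bounded nets $u_i=U(m_i)$ and $v_i=V(m_i)$ satisfy, for every $a\in A$,
$$R_i(a):=a\cdot u_i-v_i\cdot a\to0,\tag{6}$$
$$a\,\pi(u_i)\to a,\qquad\pi(v_i)\,a\to a.\tag{7}$$

Put $g_j=\pi(u_j)+\pi(v_j)-\pi(u_j)\pi(v_j)$. In the unitization of $A$ we have $1-g_j=(1-\pi(u_j))(1-\pi(v_j))$. So (7) shows that $(g_j)$ is a bounded two-sided approximate identity for $A$.

**The diagonal.** For all $a,g\in A$,
$$a\cdot(g\cdot u_i)-(g\cdot u_i)\cdot a=(ag-ga)\cdot u_i+R_i(ga)-R_i(g)\cdot a,\tag{8}$$
as one sees by expanding the right side.

Let $\kappa=\sup_i\|u_i\|$. Given a finite set $\mathcal F\subset A$ and $\varepsilon>0$, choose $g=g_j$ with $\|ag-a\|<\varepsilon$ and $\|ga-a\|<\varepsilon$ for all $a\in\mathcal F$. By (6), the last two terms of (8) tend to $0$. By (7), $\pi(g\cdot u_i)=g\,\pi(u_i)\to g$. So for large $i$ the element $w=g\cdot u_i$ satisfies
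$$\|a\cdot w-w\cdot a\|<(2\kappa+1)\varepsilon,\qquad\|\pi(w)a-a\|<\varepsilon\qquad(a\in\mathcal F).$$
Also $\|w\|\le\kappa\sup_j\|g_j\|$, independently of $\mathcal F$ and $\varepsilon$. These elements, indexed by the pairs $(\mathcal F,\varepsilon)$, form a bounded approximate diagonal for $A$. Thus $A$ is amenable, and by symmetry so is $B$. ∎
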